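\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{remark*}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Optimal Robust Contracts for Teams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal hires a team, knows only some of the actions of its members, and maximizes his worst-case payoff. Peng and Tang (2024) found the optimal randomized contract for one agent. For teams they proposed a randomized linear contract and conjectured that it is optimal. We prove the conjecture for every number of agents and every known technology. In fact, a single finite technology holds all contracts, in all correlated equilibria, to within $\varepsilon$ of the conjectured value. We then determine the optimal guarantee when the principal may keep the realized contract secret. It is approached by secret linear contracts, and already with two agents it can be positive when no public contract guarantees anything.
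\end{abstract}

\section{Introduction}
In the robust contracting model of Carroll~\cite{Car}, a principal pays for the outcome of a hidden action while knowing only part of the agent's action set. He judges a contract by its payoff under the least favorable action set consistent with this knowledge. Carroll showed that the best deterministic contract is linear. Dai and Toikka~\cite{DT} obtained the same conclusion for teams.

Kambhampati~\cite{Kam} discovered that the principal gains from randomizing. For one agent, the optimal randomization was found independently by Peng and Tang~\cite{PT} and by Kambhampati, Toikka, and Vohra~\cite{KTV}. A joint paper of the five authors~\cite{KPTTV} also reports that screening does not help with one agent.\footnote{We have consulted only the abstract of~\cite{KPTTV}, which states no result on teams.} For teams, Peng and Tang~\cite[Section 5]{PT} constructed a randomized linear contract and proved a lower bound $V^*$ on its guarantee. They conjectured that no randomized contract does better. The obstacle they identify is that an upper bound must control every equilibrium of the game among the agents. We know of no earlier proof of such a bound.

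In this paper, we prove the conjecture (Theorem~\ref{thm:main}), which extends the main theorem of~\cite{PT} from one agent to any number. Our upper bound is stronger than the conjectured one in two ways. It covers correlated equilibria, and the technology that witnesses it does not depend on the contract. So the principal could not beat $V^*$ in the worst case even if he learned the technology before contracting.

We also show that this conclusion depends on the agents seeing the realized contract. Theorem~\ref{thm:secret} gives the exact optimal guarantee when the principal is free to choose what each agent is told. Its ratio to $V^*$ is unbounded. Secret contracts are known to be useful when the technology is known; see Rahman and Obara~\cite{RO} and Cacciamani et al.~\cite{CBCG}. Correlated equilibria of contracts with a known technology are studied by D\"utting et al.~\cite{DEFK}.

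Section~\ref{sec:model} sets up the model. Section~\ref{sec:guess} explains informally how the worst-case technology is found and credits the ideas it uses. Section~\ref{sec:main} proves the conjecture, and Section~\ref{sec:secret} treats secret contracts.

\section{Model}\label{sec:model}
We use the team model of~\cite{DT}, with randomization as in~\cite{PT}.

\paragraph{Technologies and contracts.}
There are $n\ge1$ agents and a finite outcome set $\Y\subset\R_+$ containing $0$. Let $\bar y=\max\Y$, and let $\delta_0$ be the point mass at $0$. A technology consists of a finite set of profiles $\A=\prod_i\A_i$, costs $c_i:\A_i\to\R_+$, and outcome distributions $F:\A\to\Delta(\Y)$. A contract is a vector $w$ of wage functions $w_i:\Y\to\R_+$. It is linear if $w_i(y)=\alpha_i y$ for all $i$.

For $Q\in\Delta(\Y)$ and $h:\Y\to\R$, we write $h(Q)$ for the expectation of $h$ under $Q$, and $E(Q)$ for the mean of $Q$. We abbreviate $E(a)=E(F(a))$. At the profile $a$, agent $i$ gets $w_i(F(a))-c_i(a_i)$ and the principal gets $E(a)-\sum_i w_i(F(a))$.

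\paragraph{Known actions.}
The principal knows a technology $\A_0=\prod_i\A_{0,i}$ with outcome map $F_0$. We call a known action \emph{free} if its cost is zero and \emph{costly} otherwise. Every agent has a free known action. We write $\A\supseteq\A_0$ if $\A$ contains the known actions, with the same costs and with $F=F_0$ on $\A_0$. We make no productivity assumption on $\A_0$.

\paragraph{Equilibria.}
A distribution over recommended profiles is a \emph{correlated equilibrium} if no agent gains by applying a map $\A_i\to\A_i$ to her recommendation. Every mixed Nash equilibrium is a correlated equilibrium. Strictly dominated actions have probability zero in a correlated equilibrium.

\medskip\noindent The order of events is as follows.
\begin{enumerate}
\item The principal chooses a distribution $G$ over contracts.
\item An adversary, knowing $G$, chooses $\A\supseteq\A_0$.
\item A contract $w\sim G$ is drawn and announced to all agents.
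\item The agents play the Nash equilibrium that is best for the principal.
\end{enumerate}
The \emph{guarantee} of $G$ is the infimum, over $\A\supseteq\A_0$, of the principal's expected payoff.

\section{Guessing the Worst-Case Technology}\label{sec:guess}
This section is motivation only, and no proof relies on it.

To hold one agent's principal to a payoff $V$, Peng and Tang let the agent produce a mean $z\ge V$ at cost $\Gamma(z)=\int_V^z(1-V/t)\dd t$. For a team, suppose that costs $c_1,\dots,c_n$ produce the mean $z$ with $\Gamma(z)=(\sum_i\sqrt{c_i})^2$. Under a linear contract, the first-order conditions read
\[
\alpha_i=\Big(1-\frac Vz\Big)\frac{\sqrt{c_i}}{\sum_j\sqrt{c_j}} .
\]
The principal therefore keeps $(1-\sum_i\alpha_i)z=V$, whatever shares he offers.

The trouble comes from nonlinear contracts and mixed equilibria. The outcome may reveal which profile was played. The principal can then concentrate an agent's wages on the profiles where her effort matters most. Our technology prevents this with three devices.

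First, the agents choose the shape of the outcome distribution, subject to a bound on its mean. With a small probability their choices are applied at a random bound, which makes them choose optimally even off the equilibrium path. This use of rare lotteries is borrowed from virtual implementation~\cite{AM}.

Second, the agents bid for the right to choose a small lottery, and high bids destroy output. If two agents rank outcomes differently, they outbid each other until little output is left. That misaligned contracts allow such a race to the bottom is the insight of Dai and Toikka~\cite{DT}, who build a game for each given contract. We use a finite relative of the integer game~\cite{Mas} that works for all contracts at once.

Third, once all wage functions have nearly the same shape, one weighted sum of the constraints ``do not work slightly less'' bounds the principal's payoff. The bound survives any correlation between efforts and bids. Mixing an outcome with $\delta_0$, which we do throughout, goes back to Carroll~\cite{Car}.

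\section{Optimal Randomized Contracts for Teams}\label{sec:main}
For a known profile $a$, let $C(a)=\big(\sum_i\sqrt{c_i(a_i)}\big)^2$. Define
\[
V^*=\max_{a\in\A_0}\ \sup_{0<s<1}\ \frac{sE(a)-C(a)}{-\ln(1-s)}\ \ge 0,
\]
and let $a^*$ attain the maximum. Suppose that $V^*>0$ and $C(a^*)>0$. Then the supremum is attained at some $s^*\in(0,1)$. Put $\lambda_i=\sqrt{c_i(a_i^*)/C(a^*)}$, so that $\sum_i\lambda_i=1$. The randomized contract $G^*$ pays
\[
w_i(y)=s\lambda_i y,\qquad\text{where}\quad \Pr[s\le t]=\frac{\ln(1-t)}{\ln(1-s^*)}\quad\text{for } t\in[0,s^*].
\]
If $V^*=0$ or $C(a^*)=0$, then $G^*$ is the zero contract.

These are the value and the contract of~\cite[Theorem 5.1]{PT}. Indeed, by the Cauchy--Schwarz inequality, the minimum of $\sum_i c_i(a_i)/\alpha_i$ subject to $\sum_i\alpha_i=s$ is $C(a)/s$ (with $0/0=0$).

\begin{theorem}\label{thm:main}
For every $n$ and every known technology, the largest guarantee of a randomized contract is $V^*$, and $G^*$ attains it. This remains true if the agents play the correlated equilibrium that is best for the principal.
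\end{theorem}

The theorem follows from two lemmas. The first is due to Peng and Tang, and we include its short proof. The second is our main contribution.

\begin{lemma}[\cite{PT}]\label{lem:lower}
Under every $\A\supseteq\A_0$, there is a selection of pure Nash equilibria for which $G^*$ earns at least $V^*$.
\end{lemma}

\begin{lemma}\label{lem:upper}
For every $\varepsilon>0$ there is a finite technology $\A\supseteq\A_0$ such that, for every contract and every correlated equilibrium of the induced game, the principal earns at most $V^*+\varepsilon$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:lower}}
Under the zero contract, every profile of free actions is an equilibrium. This settles the case $V^*=0$, and also the case $C(a^*)=0$, in which $V^*=E(a^*)$.

Otherwise, consider the profiles of $\A$ in which every agent with $\lambda_i=0$ has zero cost. Let $a(s)$ maximize the potential
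\[
sE(a)-\sum_{i:\lambda_i>0}c_i(a_i)/\lambda_i
\]
over these profiles, and let $g(s)$ be the maximum. As observed in~\cite{DT}, $a(s)$ is an equilibrium under the shares $s\lambda_i$. An agent with $\lambda_i>0$ gains $\lambda_i$ times the change in the potential when she deviates, and the other agents are unpaid and have zero cost.

The function $g$ is piecewise linear, with $g'(s)=E(a(s))$ almost everywhere. Also $g(0)=0$ and $g(s^*)\ge s^*E(a^*)-C(a^*)$. The expected payoff is therefore
\[
\int_0^{s^*}\frac{(1-s)\,g'(s)}{-(1-s)\ln(1-s^*)}\dd s=\frac{g(s^*)}{-\ln(1-s^*)}\ge V^*. \tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{lem:upper}: the construction}
Put $V=V^*+\varepsilon/2$. We may assume $V<\bar y$, since otherwise $\A_0$ itself works. For $z\ge V$ let
\[
\Gamma(z)=\int_V^z(1-V/t)\dd t=z-V-V\ln(z/V).
\]
Taking $s=1-V/E(a)$ in the definition of $V^*$, and using $V>V^*$, gives
\begin{equation}\label{eq:strict}
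\Gamma(E(a))<C(a)\qquad\text{for every known profile $a$ with }E(a)>V.
\end{equation}
In particular, a profile of free known actions has mean at most $V$.

\paragraph{Effort levels.}
Given $\tau>0$, define $V=z_0<z_1<\cdots$ by
\begin{equation}\label{eq:ladder}
d_\ell s_\ell=2\tau^2\ell,\qquad\text{where}\quad d_\ell=z_\ell-z_{\ell-1},\quad s_\ell=1-V/z_\ell .
\end{equation}
This determines $z_\ell$, because the left side increases from $0$ to $\infty$ as $z_\ell$ increases from $z_{\ell-1}$. Note that $s_\ell$ increases from $s_0=0$. We set $d_0=0$.

Give each free known action the \emph{level} $0$, and each costly known action of cost $c$ the level $\lfloor\sqrt c/\tau\rfloor-2$. We take $\tau$ small enough that these levels are nonnegative and $\tau^2\le\bar y$. The level $\ell(a)$ of a profile is the sum of the levels of its actions.

\begin{claim}\label{clm:ladder}
The ratio $\rho_\ell=z_\ell/(\ell d_\ell)$ is non-increasing in $\ell\ge1$. If $\tau$ is small enough, then $E(a)\le z_{\ell(a)}$ for every known profile $a$.
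\end{claim}
\begin{proof}
By~\eqref{eq:ladder},
\[
\rho_\ell=\frac{z_\ell-V}{2\tau^2\ell^2}=\frac1{\ell^2}\sum_{j=1}^{\ell}\frac j{s_j}
=\frac{\ell+1}{2\ell}\cdot\frac{\sum_{j\le\ell}j/s_j}{\sum_{j\le\ell}j}.
\]
Both factors are non-increasing, the second because $1/s_j$ decreases.

Next, we have
\[
\Gamma(z_\ell)\ge\sum_{j=1}^\ell d_js_{j-1}=\sum_{j=1}^\ell d_js_j-\sum_{j=1}^\ell d_j(s_j-s_{j-1})\ge\tau^2\ell^2-\max_{j\le\ell}d_j,
\]
and $d_j^2\le d_j(z_j-V)=2\tau^2jz_j$. Suppose that $z_\ell<E(a)$ for $\ell=\ell(a)$. Then $E(a)>V$ and $z_\ell\le\bar y$. Since $\sqrt{C(a)}-3n\tau\le\tau\ell\le\sqrt{C(a)}$, we obtain
\[
\Gamma(E(a))\ge\Big(\max\{0,\sqrt{C(a)}-3n\tau\}\Big)^2-\Big(2\tau\bar y\sqrt{C(a)}\Big)^{1/2}.
\]
For small $\tau$ this contradicts~\eqref{eq:strict}. There are only finitely many known profiles.
\end{proof}

Fix such a $\tau$, and an integer $L\ge1$ that bounds the levels of all known actions. Put $M=8n\bar y^3/V^2$. Choose $\zeta\in(0,1/4]$ so small that
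\begin{equation}\label{eq:zeta}
2\zeta M<\tau^2\qquad\text{and}\qquad \zeta\,(2\bar y+4nM+10\rho_1n^2LM)\le\varepsilon/2 .
\end{equation}

\paragraph{Rules.}
For $0\le\ell\le nL$, let $P_\ell$ be the polytope $\{Q\in\Delta(\Y):E(Q)\le z_\ell\}$. A \emph{rule} $\phi$ selects a vertex $\phi(\ell)$ of every $P_\ell$. There are finitely many rules. Let $\bar\phi$ be the average of $\phi(0),\dots,\phi(nL)$.

\paragraph{Prizes.}
Call $h:\Y\to\R$ \emph{normalized} if $\min h=0$ and $\max h=1$. For a finite set $U\subset\Delta(\Y)$ and $u\in U$, write $r_h(u)=\max_{u'\in U}h(u')-h(u)$.

\begin{claim}\label{clm:prize}
There are a finite set $U\subset\Delta(\Y)$ and $\chi>0$ such that $r_h(u)+r_{h'}(u)\ge\chi$ for all $u\in U$ and all normalized $h,h'$ with $\|h-h'\|_\infty\ge\zeta$.
\end{claim}
\begin{proof}
Let $B\subset\Delta(\Y)$ be a closed Euclidean ball of positive radius in the affine hull of the simplex. A normalized function has a unique maximizer on $B$. Two such functions have the same maximizer only if one is a positive affine transformation of the other, and then they are equal. Hence
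\[
\max_Bh-h(u)+\max_Bh'-h'(u)
\]
is positive on the compact set of triples $(h,h',u)$ with $\|h-h'\|_\infty\ge\zeta$ and $u\in B$. Call its minimum $2\chi$. Take for $U$ a finite $\chi/2$-net of $B$ in the $1$-norm.
\end{proof}

Choose $0<\beta<\min\{1/2,\zeta\chi/4\}$, and let $K$ be the least integer with $(1-\beta)^K\le V/\bar y$. Then $(1-\beta)^K\ge V/(2\bar y)$.

\paragraph{The technology.}
An action of agent $i$ is a triple $(b_i,k_i,u_i)$. It consists of a \emph{base} $b_i$, a \emph{bid} $k_i\in\{0,\dots,K\}$, and a \emph{prize} $u_i\in U$. The cost depends only on the base, which is one of the following:
\begin{itemize}
\item a known action, with its known cost and the level given above;
\item a \emph{new} base $(\ell_i,\phi_i)$, with a level $\ell_i\in\{0,\dots,L\}$, a rule $\phi_i$, and cost $\tau^2(\ell_i^2+\ell_i+1)$.
\end{itemize}
In both cases $\ell_i$ denotes the level of $b_i$. Given a profile, let $\ell=\sum_i\ell_i$ and $\theta=(1-\beta)^{\max_ik_i}$. Let $u$ be the prize of the highest bidder, with ties going to the lowest index. Let $D$ be the set of agents whose base is new.

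The profile is \emph{idle} if all bases are free known actions. Its outcome distribution is then $F_0(b)$, whatever the bids and prizes. Every other profile has outcome distribution $\theta Q+(1-\theta)\delta_0$, where
\begin{equation}\label{eq:Q}
Q=\begin{cases}
F_0(b)&\text{if }D=\emptyset,\\[4pt]
\displaystyle\frac1{|D|}\sum_{j\in D}\big[(1-2\zeta)\,\phi_j(\ell)+\zeta\,\bar\phi_j\big]+\zeta u&\text{if }D\ne\emptyset .
\end{cases}
\end{equation}
A profile with $D\neq\emptyset$ is called \emph{active}. We identify the known action $b_i$ with $(b_i,0,u^0)$ for a fixed $u^0\in U$. This defines a finite technology $\A\supseteq\A_0$ without reference to any contract.

\subsection{Proof of Lemma~\ref{lem:upper}: the equilibria}
Fix a contract $w$ and a correlated equilibrium. We may assume that the principal earns more than $V$. Expectations below are over the equilibrium profile, and a profile \emph{occurs} if it has positive probability. A rule $\phi$ is \emph{optimal for $i$} if $\phi(\ell)$ maximizes $w_i$ over $P_\ell$ for every $\ell$. Fix such a rule $\phi_i^*$ for each agent.

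\begin{claim}\label{clm:bounded}
$\max_yw_i(y)\le M$ for every $i$.
\end{claim}
\begin{proof}
Every $P_\ell$ contains the lottery with weight $V/\bar y$ on a maximizer of $w_i$ and the remaining weight on $0$. Thus $w_i(\phi_i^*(\ell))\ge(V/\bar y)\max w_i$. By always using the base $(0,\phi_i^*)$, agent $i$ secures a utility of at least
\[
\frac V{2\bar y}\cdot\frac{1-2\zeta}{n}\cdot\frac V{\bar y}\max w_i-\tau^2\ \ge\ \frac{V^2}{4n\bar y^2}\max w_i-\bar y .
\]
Her equilibrium utility is at most her expected wage. This is at most $\bar y$, because the principal's payoff is positive.
\end{proof}

\begin{claim}\label{clm:dom}
Every profile that occurs is idle or active. If an active profile occurs, then each $j\in D$ has a non-constant wage function and uses a rule that is optimal for her.
\end{claim}
\begin{proof}
Consider a costly known base of agent $i$, with level $\ell_i$. Its cost is at least $\tau^2(\ell_i+2)^2$. Replacing it by $(\ell_i,\phi_i^*)$ saves at least $\tau^2$ and leaves $\ell$, $\theta$ and $u$ unchanged. The profile is not idle before or after the change.

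If $D$ was nonempty, the change adds to the average in~\eqref{eq:Q} a term that is at least as good for $i$ as all the others. So her wage does not fall. If $D$ was empty, then $F_0(b)\in P_\ell$ by Claim~\ref{clm:ladder}, so $w_i(\phi_i^*(\ell))\ge w_i(F_0(b))$. Her wage then falls by at most $2\zeta M<\tau^2$. Hence costly known bases are strictly dominated, which proves the first assertion.

New bases have positive cost, so they are strictly dominated for an agent with a constant wage. Finally, replacing a non-optimal rule by $\phi_j^*$ strictly increases $w_j(\bar\phi_j)$ and does not decrease $w_j(\phi_j(\ell))$. So non-optimal rules are strictly dominated as well.
\end{proof}

Idle profiles have mean at most $V$, so some active profile occurs. Hence the set $N$ of agents with non-constant wage functions is nonempty. For $i\in N$, write $w_i=\min w_i+\Lambda_ih_i$ with $h_i$ normalized and $0<\Lambda_i\le M$.

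\begin{claim}\label{clm:align}
$\|h_i-h_j\|_\infty<\zeta$ for all $i,j\in N$.
\end{claim}
\begin{proof}
Let $k^*$ be the least value of $\max_ik_i$ over the active profiles that occur. If $k^*=K$, then all these profiles have mean at most $(1-\beta)^K\bar y\le V$, and the principal earns at most $V$. So $k^*<K$.

For $i\in N$, let $u_i^*$ maximize $h_i$ over $U$, and consider the following deviation. Whenever her recommended bid is at most $k^*$, agent $i$ keeps her base, bids $k^*+1$, and names the prize $u_i^*$. Her cost is unchanged. There are three kinds of profiles that occur.
\begin{itemize}
\item At an idle profile, the outcome is unchanged.
\item At an active profile with highest bid above $k^*$, the factor $\theta$ is unchanged. The prize either stays the same or becomes $u_i^*$. So she does not lose.
\item At an active profile with highest bid $k^*$, she becomes the only highest bidder. The expectation of $h_i$ changes by
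\[
(1-\beta)\theta\zeta\,r_{h_i}(u)-\beta\theta\big(h_i(Q)-h_i(0)\big)\ \ge\ \theta\big(\zeta r_{h_i}(u)/2-\beta\big).
\]
\end{itemize}
Suppose that $\|h_i-h_j\|_\infty\ge\zeta$. At each profile of the third kind, the changes for $i$ and for $j$ sum to at least $\theta(\zeta\chi/2-2\beta)>0$, by Claim~\ref{clm:prize}. Such a profile occurs. So one of the two agents has a profitable deviation, a contradiction.
\end{proof}

Put $\Lambda=\sum_{i\in N}\Lambda_i\le nM$, $\alpha_i=\Lambda_i/\Lambda$ and $h=\sum_{i\in N}\alpha_ih_i$. Then $0\le h\le1$ and $\sum_iw_i\ge\Lambda h$. By Claim~\ref{clm:align}, $\|h_i-h\|_\infty\le\zeta$ for $i\in N$. Define
\[
H_\ell=\max_{Q\in P_\ell}h(Q),\qquad \sigma_\ell=\Lambda H_\ell/z_\ell .
\]
Mixing a maximizer in $P_\ell$ with $\delta_0$ shows that $H_{\ell-1}\ge(z_{\ell-1}/z_\ell)H_\ell$. Therefore
\begin{equation}\label{eq:concave}
\sigma_\ell\le\sigma_{\ell-1}\qquad\text{and}\qquad\Lambda(H_\ell-H_{\ell-1})\le\sigma_\ell d_\ell .
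\end{equation}
A rule $\phi$ that is optimal for some $j\in N$ satisfies $H_\ell-2\zeta\le h(\phi(\ell))\le H_\ell$ for every $\ell$. So at any active profile in which each member of $D$ lies in $N$ and uses a rule optimal for her, \eqref{eq:Q} gives
\begin{equation}\label{eq:approx}
|h(Q)-H_\ell|\le4\zeta\qquad\text{and}\qquad|h_i(Q)-H_\ell|\le5\zeta\quad(i\in N).
\end{equation}
By Claim~\ref{clm:dom}, this applies to the active profiles that occur. It also applies to the profiles obtained from them by changing the level of a new base.

\begin{claim}\label{clm:ic}
$\Ex\big[\ell d_\ell(s_\ell-\theta\sigma_\ell)\big]\le10n^2LM\zeta$.
\end{claim}
\begin{proof}
Suppose that agent $i$ is recommended an action of level $\ell_i\ge1$. By Claim~\ref{clm:dom}, its base is new and $i\in N$. Lowering the level by one, and keeping everything else, saves her $2\tau^2\ell_i$. By \eqref{eq:concave} and~\eqref{eq:approx}, it lowers her wage by at most
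\[
\theta\Lambda_i(H_\ell-H_{\ell-1}+10\zeta)\le\alpha_i(\theta\sigma_\ell d_\ell+10nM\zeta).
\]
Multiply the equilibrium constraint for this recommendation by $\ell_i/\alpha_i$, and sum over recommendations and agents. This gives
\[
\Ex\Big[2\tau^2\sum_{i\in N}\frac{\ell_i^2}{\alpha_i}\Big]\le\Ex\big[\ell\,(\theta\sigma_\ell d_\ell+10nM\zeta)\big].
\]
By the Cauchy--Schwarz inequality, $\sum_{i\in N}\ell_i^2/\alpha_i\ge\ell^2$. Finally, $2\tau^2\ell^2=\ell d_\ell s_\ell$ and $\ell\le nL$.
\end{proof}

We can now bound the principal's payoff. At an active profile that occurs, the mean outcome is at most $\theta(z_\ell+2\zeta\bar y)$. By~\eqref{eq:approx}, the total wage is at least $\theta(\sigma_\ell z_\ell-4nM\zeta)$. Since $z_\ell=V+z_\ell s_\ell$, the payoff at this profile is at most
\begin{equation}\label{eq:payoff}
V+\theta z_\ell(s_\ell-\sigma_\ell)+\zeta(2\bar y+4nM).
\end{equation}

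The difference $s_\ell-\sigma_\ell$ increases with $\ell$. Let $\ell^*$ be the first index in $\{1,\dots,nL\}$ at which it is positive, or $\ell^*=nL$ if there is none. Put $\kappa=\rho_{\ell^*}\le\rho_1$. Since $\rho_\ell$ is non-increasing, we have $\rho_\ell\ge\kappa$ where the difference is non-positive and $\rho_\ell\le\kappa$ where it is positive. Hence, for $1\le\ell\le nL$,
\[
\theta z_\ell(s_\ell-\sigma_\ell)=\theta\rho_\ell\,\ell d_\ell(s_\ell-\sigma_\ell)\le\theta\kappa\,\ell d_\ell(s_\ell-\sigma_\ell)\le\kappa\,\ell d_\ell(s_\ell-\theta\sigma_\ell).
\]
The inequality between the two ends also holds for $\ell=0$, because $s_0=0$. At idle profiles, $\ell=0$ and the payoff is at most $V$. Taking expectations, and using \eqref{eq:payoff}, Claim~\ref{clm:ic} and~\eqref{eq:zeta}, we find that the principal earns at most
\[
V+10\rho_1n^2LM\zeta+\zeta(2\bar y+4nM)\le V^*+\varepsilon .
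\]
This proves Lemma~\ref{lem:upper}, and with it Theorem~\ref{thm:main}. \qed

\begin{remark*}
The construction has two further consequences.
\begin{itemize}
\item \emph{Screening does not help.} Let the principal and the agents communicate in any way, as long as the final contract is announced before actions are taken. In equilibrium, the actions conditional on that contract form a correlated equilibrium. So Lemma~\ref{lem:upper} still bounds his payoff.
\item \emph{The outcome set need not be finite.} Let $\Y\subset\R_+$ be compact with $0\in\Y$, and let contracts be bounded and measurable. Treat $\delta_0$ and the lotteries $F_0(a)$, $a\in\A_0$, as a finite set of outcomes, each valued at its mean and paid its expected wage. The proof never uses that distinct outcomes have distinct values, so it applies unchanged.
\end{itemize}
\end{remark*}

\section{Optimal Secret Contracts}\label{sec:secret}
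A \emph{secret contract} is a joint distribution of a contract $w$ and messages $m_1,\dots,m_n$, with $\Ex[w_i(y)]<\infty$ for all $i$ and $y$. Agent $i$ knows this distribution and the technology, but observes only $m_i$ before acting. The payoff under a technology is the supremum of the principal's payoff over Bayesian Nash equilibria. The guarantee is again the infimum over $\A\supseteq\A_0$. Public contracts are the case $m_i=w$.

Let $\A_0^+$ be the set of known profiles with $E(a)>0$. We assume it is nonempty, since otherwise nothing positive can be guaranteed. For $a\in\A_0^+$ and $v\in[0,\bar y]$, put
\[
\varphi_a(v)=v+v\ln\big(E(a)/v\big),\qquad\varphi_a(0)=0 .
\]
Let $\mu$ be a probability measure on $\A_0^+\times[0,\bar y]$. For an agent $i$ and a known action $b\in\A_{0,i}$, let $T_{i,b}(t)=\mu\{(a,v):a_i=b,\ v>t\}$. Define
\[
\Phi(\mu)=\int\varphi_a(v)\dd\mu-\sum_{i,b}\sqrt{2c_i(b)}\;\|T_{i,b}\|,\qquad S^*=\max_\mu\Phi(\mu),
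\]
where $\|\cdot\|$ is the norm of $L^2[0,\bar y]$. Under weak convergence of $\mu$, the tails $T_{i,b}$ converge almost everywhere. So $\Phi$ is weakly continuous and the maximum exists. A point mass with $v=0$ shows that $S^*\ge0$.

\begin{theorem}\label{thm:secret}
The supremum of the guarantees of secret contracts is $S^*$. It is approached by secret contracts whose realizations are all linear.
\end{theorem}

Again there are two steps.

\begin{lemma}\label{lem:slower}
For every $\varepsilon>0$, some secret linear contract guarantees at least $S^*-\varepsilon$.
\end{lemma}

\begin{lemma}\label{lem:supper}
For every $\varepsilon>0$, there is a finite technology $\A\supseteq\A_0$ under which no equilibrium of any secret contract earns more than $S^*+\varepsilon$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:slower}}
Let $\mu$ have a continuous, strictly positive density $f(a,v)$. Such measures are weakly dense, so it suffices to obtain guarantees approaching $\Phi(\mu)$. Let $f_i(b,v)=\sum_{a:a_i=b}f(a,v)=-T_{i,b}'(v)$. Fix weights $\omega_{i,b}>0$, and define
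\begin{gather*}
X_a(v)=\sum_i\frac{T_{i,a_i}(v)}{\omega_{i,a_i}},\qquad
q_a(v)=\int_0^vf(a,t)\,e^{X_a(v)-X_a(t)}\dd t,\\
\alpha_i(a,v)=\frac{q_a(v)\,f_i(a_i,v)}{\omega_{i,a_i}\,f(a,v)} .
\end{gather*}
The principal draws $(a,v)\sim\mu$, tells agent $i$ the pair $(a_i,v)$, and pays her $\alpha_i(a,v)\,y$. The shares are nonnegative and bounded. Differentiating $q_a$ gives
\begin{equation}\label{eq:ode}
q_a'(v)=f(a,v)\Big(1-\sum_i\alpha_i(a,v)\Big).
\end{equation}

Fix $\A\supseteq\A_0$. For each $v$, a pure strategy of agent $i$ is a map $\pi_i:\A_{0,i}\to\A_i$. Write $\pi(a)=(\pi_i(a_i))_i$, and consider the potential
\[
\Psi_v(\pi)=\sum_{a\in\A_0^+}q_a(v)\,E(\pi(a))-\sum_{i,b}\omega_{i,b}\,c_i(\pi_i(b)).
\]
After the message $(b,v)$, agent $i$ assigns probability $f(a,v)/f_i(b,v)$ to each $a$ with $a_i=b$. Her expected utility is therefore
\[
\frac1{\omega_{i,b}}\sum_{a:a_i=b}q_a(v)\,E(\pi(a))-c_i(\pi_i(b)).
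\]
This equals $\Psi_v(\pi)/\omega_{i,b}$ up to terms that do not depend on $\pi_i(b)$. Let $\pi^v$ be the first maximizer of $\Psi_v$ in a fixed order. Playing $\pi^v$ at each $v$ is then an equilibrium.

The function $\psi(v)=\max_\pi\Psi_v(\pi)$ is a maximum of finitely many continuously differentiable functions. So it is Lipschitz, and $\psi'(v)=\sum_aq_a'(v)E(\pi^v(a))$ almost everywhere. By~\eqref{eq:ode}, the principal's expected payoff is exactly $\psi(\bar y)-\psi(0)$.

We have $\psi(0)=0$, because $q_a(0)=0$ and free actions exist. To bound $\psi(\bar y)$, take every $\pi_i$ to be the identity and use $X_a(\bar y)=0$:
\[
\psi(\bar y)\ge\int E(a)\,e^{-X_a(v)}\dd\mu-\sum_{i,b}\omega_{i,b}\,c_i(b).
\]
The inequality $e^x\ge1+x$ gives $E(a)e^{-X}\ge\varphi_a(v)-vX$. Integration by parts gives
\[
\int vX_a(v)\dd\mu=\sum_{i,b}\frac{-1}{\omega_{i,b}}\int_0^{\bar y}v\,T_{i,b}(v)\,T_{i,b}'(v)\dd v=\sum_{i,b}\frac{\|T_{i,b}\|^2}{2\omega_{i,b}} .
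\]
The guarantee is thus at least
\[
\int\varphi_a(v)\dd\mu-\sum_{i,b}\Big(\omega_{i,b}\,c_i(b)+\frac{\|T_{i,b}\|^2}{2\omega_{i,b}}\Big).
\]
The supremum of this expression over the weights is $\Phi(\mu)$. \qed

\subsection{Proof of Lemma~\ref{lem:supper}}
We first pass to the dual of the program that defines $S^*$.

\begin{claim}\label{clm:dual}
There are non-increasing functions $p_{i,b}:\R_+\to\R_+$ with $\int_0^\infty p_{i,b}\le c_i(b)$ such that
\begin{equation}\label{eq:dual}
\sum_ip_{i,a_i}(x_i)\ge E(a)\,e^{-\sum_ix_i}-S^*\qquad\text{for all }a\in\A_0,\ x\in\R_+^n .
\end{equation}
\end{claim}
\begin{proof}
Let $\Xi$ be the set of families $\xi_{i,b}\in L^2[0,\bar y]$ with $\|\xi_{i,b}\|^2\le2c_i(b)$. Put
\[
\mathcal L(\mu,\xi)=\int\Big(\varphi_a(v)-\sum_i\int_0^v\xi_{i,a_i}(t)\dd t\Big)\dd\mu
=\int\varphi_a(v)\dd\mu-\sum_{i,b}\langle\xi_{i,b},T_{i,b}\rangle .
\]
Then $\min_{\xi\in\Xi}\mathcal L(\mu,\xi)=\Phi(\mu)$. Sion's minimax theorem~\cite{Sion} implies that $\max\min=\min\max$ for a function on a product of two compact convex sets that is affine and continuous in each argument. It applies here with the weak topologies. So there is $\xi\in\Xi$ with
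\[
\sum_i\int_0^v\xi_{i,a_i}(t)\dd t\ge\varphi_a(v)-S^*\qquad\text{for all }a\in\A_0^+,\ v\in[0,\bar y].
\]
Define $p_{i,b}(x)=\int_0^{\bar y}\max\{\xi_{i,b}(t)-x,0\}\dd t$. Then $\int_0^\infty p_{i,b}\le\frac12\|\xi_{i,b}\|^2\le c_i(b)$.

If $E(a)=0$, then \eqref{eq:dual} holds because $S^*\ge0$. Otherwise let $X=\sum_ix_i$ and $v=E(a)e^{-X}$, so that $\varphi_a(v)=v+vX$. Then
\[
\sum_ip_{i,a_i}(x_i)\ge\sum_i\int_0^v\big(\xi_{i,a_i}(t)-x_i\big)\dd t\ge\varphi_a(v)-S^*-vX=v-S^*. \qedhere
\]
\end{proof}

Choose $\tau>0$ and an integer $K$ with $n\tau\bar y\le\varepsilon$ and $e^{-K\tau}\bar y\le\varepsilon$. An action of agent $i$ is now a pair $(b_i,k_i)\in\A_{0,i}\times\{0,\dots,K\}$. Its cost is
\[
c_i(b_i)-\tau\sum_{j=1}^{k_i}p_{i,b_i}(j\tau),
\]
which is nonnegative by Claim~\ref{clm:dual}. The outcome distribution is $\theta F_0(b)+(1-\theta)\delta_0$, with $\theta=e^{-\tau\sum_ik_i}$. The actions with $k_i=0$ are the known ones.

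Take any equilibrium of any secret contract. Let $Z_i=p_{i,b_i}((k_i+1)\tau)$ if $k_i<K$, and $Z_i=0$ otherwise. Agent $i$ could raise $k_i$ by one whenever $k_i<K$, which saves $\tau\,\Ex[Z_i]$. This replaces the outcome by $0$ with probability at most $1-e^{-\tau}\le\tau$. Since wages are nonnegative, she loses at most $\tau$ times her expected wage. Her expected wage is therefore at least $\Ex[Z_i]$.

If all $k_i<K$, then \eqref{eq:dual} gives
\[
\sum_iZ_i\ge e^{-n\tau}\theta E(b)-S^*\ge\theta E(b)-S^*-\varepsilon .
\]
If some $k_i=K$, then $\theta E(b)\le\varepsilon$. In both cases $\theta E(b)-\sum_iZ_i\le S^*+\varepsilon$. Taking expectations proves the lemma. \qed

\subsection{Comparison between Secret and Public Contracts}
Theorems~\ref{thm:main} and~\ref{thm:secret} give $S^*\ge V^*$. Secrecy can help only if some costly action is shared by several productive profiles, and then it can help a great deal.

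\begin{proposition}\label{prop:compare}
\begin{enumerate}
\item If each costly known action belongs to at most one known profile with $E(a)>V^*$, then $S^*=V^*$. This includes the case $n=1$.
\item There is a known technology with two agents and two actions each for which $V^*=0$ and $S^*>1/13$. Among technologies with $V^*>0$, the ratio $S^*/V^*$ is unbounded.
\end{enumerate}
\end{proposition}
\begin{proof}
For the first part, fix any $V>V^*$. For a known profile with $E(a)>V$, put
\[
\xi^a(t)=\max\Big\{0,\ \ln\frac{E(a)}{\max\{t,V\}}\Big\}.
\]
Direct integration and~\eqref{eq:strict} give $\frac12\|\xi^a\|^2=\Gamma(E(a))<C(a)$. Since $\varphi_a'(t)=\ln(E(a)/t)$, we also have
\[
\varphi_a(v)-\int_0^v\xi^a(t)\dd t\le\int_0^V\ln(V/t)\dd t=V .
\]
Set $\xi_{i,a_i}=\sqrt{c_i(a_i)/C(a)}\,\xi^a$ for these profiles, and set all remaining $\xi_{i,b}$ to zero. The hypothesis makes this consistent, and $\xi\in\Xi$. Every other profile has $\varphi_a\le E(a)\le V$. Thus $\Phi(\mu)\le\mathcal L(\mu,\xi)\le V$ for every $\mu$.

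For the second part, let each of two agents either rest at cost $0$ or work at cost $1$. The outcome is $0$, $1$ or $4+\gamma$ when zero, one or two agents work, where $\gamma\ge0$. The corresponding values of $C$ are $0$, $1$ and $4$. Hence $V^*\le\gamma$, and $V^*>0$ if $\gamma>0$.

Let $p_1,p_2$ be the functions that Claim~\ref{clm:dual} assigns to working. The functions assigned to resting vanish on $(0,\infty)$. By~\eqref{eq:dual}, for $x>0$,
\[
p_i(x)\ge e^{-x}-S^*\qquad\text{and}\qquad p_1(x)+p_2(x)\ge4e^{-2x}-S^* .
\]
Therefore
\[
2\ge\int_0^\infty(p_1+p_2)\ge\int_0^{\ln2}(4e^{-2x}-S^*)\dd x+2\int_{\ln2}^{\ln12}(e^{-x}-S^*)\dd x=\frac73-S^*\ln72 .
\]
So $S^*\ge1/(3\ln72)>1/13$ for every $\gamma\ge0$. Take $\gamma=0$ for the first assertion and $\gamma\to0$ for the second.
\end{proof}

\begin{remark*}
In the contract of Lemma~\ref{lem:slower}, an agent need not know her own share. If each agent must be shown her own wage function, but not those of the others, then the optimal guarantee lies between $V^*$ and $S^*$. We have not determined it. We also do not claim that the supremum in Theorem~\ref{thm:secret} is attained.
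\end{remark*}

\begin{thebibliography}{99}
\bibitem{AM} D.~Abreu and H.~Matsushima. Virtual implementation in iteratively undominated strategies: Complete information. \emph{Econometrica}, 60(5), 1992.
\bibitem{CBCG} F.~Cacciamani, M.~Bernasconi, M.~Castiglioni, and N.~Gatti. Multi-agent contract design beyond binary actions. arXiv:2402.13824, 2024.
\bibitem{Car} G.~Carroll. Robustness and linear contracts. \emph{American Economic Review}, 105(2):536--563, 2015.
\bibitem{DT} T.~Dai and J.~Toikka. Robust incentives for teams. \emph{Econometrica}, 90(4):1583--1613, 2022.
\bibitem{DEFK} P.~D\"utting, T.~Ezra, M.~Feldman, and T.~Kesselheim. Black-box lifting and robustness theorems for multi-agent contracts. arXiv:2511.19358, 2025.
\bibitem{Kam} A.~Kambhampati. Randomization is optimal in the robust principal-agent problem. \emph{Journal of Economic Theory}, 207:105585, 2023.
\bibitem{KPTTV} A.~Kambhampati, B.~Peng, Z.~G.~Tang, J.~Toikka, and R.~Vohra. Randomization and the robustness of linear contracts. PIER Working Paper 25-004, 2025.
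\bibitem{KTV} A.~Kambhampati, J.~Toikka, and R.~Vohra. Randomization and the robustness of linear contracts. Working paper, 2024.
\bibitem{Mas} E.~Maskin. Nash equilibrium and welfare optimality. \emph{Review of Economic Studies}, 66(1), 1999.
\bibitem{PT} B.~Peng and Z.~G.~Tang. Optimal robust contract design. arXiv:2406.11528, 2024.
\bibitem{RO} D.~Rahman and I.~Obara. Mediated partnerships. \emph{Econometrica}, 78(1), 2010.
\bibitem{Sion} M.~Sion. On general minimax theorems. \emph{Pacific Journal of Mathematics}, 8(1):171--176, 1958.
\end{thebibliography}

\end{document}
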